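\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.5cm,top=2.5cm,bottom=3cm,right=2.5cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\qedsymbol}{$\blacksquare$}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{#1}\ }

\begin{document}

\title[Projective smoothing by general projection]{Projective smoothing of simple normal crossings\\ by general projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bangere, Gallego and Mukherjee on simple normal crossing unions of two Fano varieties in a given projective space. The union is obtained as a general projection of the divisor $z(z-s)=0$ in the total space of a line bundle, and its smoothing is the projection of the pencil $z(z-s)=tb$. This construction uses neither deformation theory nor vanishing theorems. The statements about locally trivial deformations follow from a three-step filtration of the equisingular normal sheaf and a local computation with the equation $uv=0$.
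\end{abstract}

\maketitle

\section{Introduction}

Abstract smoothings of normal crossing varieties have been studied at length, especially in the Calabi--Yau and Fano cases (see \cite{F83}, \cite{KN94}, \cite{Tz}, \cite{FFR21}). For applications to projective geometry, such as those of \cite{CLM93}, the smoothing has to take place in a prescribed projective space. Given a Fano variety $Y\subset\PP^N$ and a smooth divisor $D\subset Y$, one is led to three questions.
\begin{itemize}
\item[(1)] Can $Y$ be moved in $\PP^N$ so as to meet its original position exactly in $D$?
\item[(2)] Is the resulting union smoothable in $\PP^N$?
\item[(3)] Which deformations of the union keep its singularities?
\end{itemize}
Bangere, Gallego and Mukherjee answer them in the theorem below, and our purpose is to give a simpler proof of it. We write $\mathcal F_D$ for the closed subscheme of the Hilbert scheme of $\PP^N$ that parameterizes subschemes containing $D$.

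\begin{theorem}[{\cite[Theorems 1.1 and 3.2]{BGM}}]\label{Fano}
Let $Y\subset\PP^N$ be a smooth Fano variety of dimension $d\geq3$, embedded by a complete linear series $|H|$. Let $L^{-1}$ be an ample line bundle on $Y$ with smooth members $D\in|L^{-1}|$ and $B\in|L^{-2}|$. Suppose that
\begin{itemize}
\item[(a)] $H\otimes L$ is base point free;
\item[(b)] $N\geq 2d+1$;
\item[(c)] we are in one of three cases:
\begin{itemize}
\item[(i)] $\omega_Y^{-1}\otimes L$ is ample;
\item[(ii)] $L=\omega_Y$, and $h^{1,d-2}(Y)$ equals $1$ if $d=3$ and $0$ if $d\geq4$;
\item[(iii)] $\omega_Y\otimes L^{-1}$ is ample and Bott vanishing holds on $Y$.
\end{itemize}
\end{itemize}
Then $[Y]$ lies on a unique irreducible component $\mathcal F_{D,Y}$ of $\mathcal F_D$. For $Y_1=Y$ and a general member $Y_2$ of $\mathcal F_{D,Y}$, the following hold.
\begin{itemize}
\item[(1)] As schemes, $Y_1\cap Y_2=D$. The union $V=Y_1\cup_DY_2$ has simple normal crossings, and the Hilbert scheme is smooth at $[V]$.
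\item[(2)] In cases (i), (ii), (iii), $V$ is respectively Fano, Calabi--Yau, stable. It can be smoothed in $\PP^N$ to varieties that are respectively Fano, Calabi--Yau, canonically polarized.
\item[(3)] The locally trivial deformations of $V$ in $\PP^N$ are unobstructed. Those of first order form the tangent space at $[V]$ of a smooth irreducible locally closed subvariety $Z$ of the Hilbert scheme. Both $Z$ and this tangent space have codimension $h^0(L^{-2}|_D)$. The members of $Z$ have singularities analytically isomorphic to $(x_1^2+x_2^2=0)\subset\mathbb A^{d+1}$, so they are non-normal and semi-log-canonical.
\item[(4)] Each member of $Z$ is a simple normal crossing union $Y_1'\cup_{D'}Y_2'$, where $Y_1',Y_2'$ are deformations of $Y$ and $D'$ is a deformation of $D$ in $\PP^N$. If the Kodaira--Spencer map of a one-parameter deformation of $V$ in $\PP^N$ takes locally trivial values, then the general fibre belongs to $Z$, and so is such a union.
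\end{itemize}
\end{theorem}

In (4) the condition is imposed on the Kodaira--Spencer map along the base curve (Definition \ref{KS}). The wording in \cite{BGM} could be read as imposing it only at the central point, but the assertion would then be false (Remark \ref{reading}). In case (iii), \cite{BGM} also assumes $H^1(H\otimes L)=0$, which follows from (a).

Our strategy has three steps.
\begin{itemize}
\item[(a)] In the total space of $L^{-1}$, the divisor $z(z-s)=0$ consists of two copies of $Y$ meeting along $D=\{s=0\}$. It moves in a pencil of smooth double covers of $Y$, and a general projection carries the whole picture into $\PP^N$.
\item[(b)] For any union $Y_1\cup_DY_2\subset\PP^N$, the equisingular normal sheaf has a filtration with quotients $\NN_{Y_2}(-D)$, $\NN_{D/Y_1}$ and $\NN_{Y_1}$. Its first cohomology therefore vanishes as soon as theirs does.
\item[(c)] The locus $Z$ is the flattening stratum of the singular scheme, and the space of triples $(Y_1',D',Y_2')$ is \'etale over it.
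\end{itemize}

Let us compare this with earlier work. The proof in \cite{BGM} constructs an embedded ribbon on $Y$, shows that it is a flat limit of unions, smooths it by the deformation theory of finite morphisms, and proves that its Hilbert point is smooth. (The ribbon method is pursued in \cite{BM}.) For (3) it then computes $H^2(T_V)$ case by case, using results of Tziolas, the simple connectedness of Fano varieties, and results of Mukai and Beauville on $K3$ sections. None of these steps is needed here. What we keep from \cite{BGM} is the vanishing of $H^1(\NN_Y)$ and $H^1(\NN_Y\otimes L)$, proved in Lemma \ref{vanishing} by a condensed form of their argument.

The tools we use are classical. Letting the branch divisor of a double cover become a double divisor is a standard degeneration; see \cite{Lee} for a Calabi--Yau version, and \cite{Tyu} for unions of Fano threefolds along a $K3$ surface. General projections are used in \cite{GGP08} to deform finite morphisms of curves to embeddings. The description of locally trivial deformations in terms of components goes back to \cite{F83} (see also \cite{Lehn}). The locally trivial locus is constructed in the analytic category in \cite{FK87}, and the relative singular scheme is studied in \cite{FFP}.

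Section \ref{main} contains two general theorems, in which $Y$ need not be Fano. Theorem \ref{construction} carries out step (a), and Theorem \ref{hilbert} carries out steps (b) and (c). In Section \ref{fanosection} we deduce Theorem \ref{Fano}.

\section{Main results}\label{main}

The ground field $\mathbf k$ is algebraically closed of characteristic zero. We write $\NN_X$ for the normal sheaf of $X\subset\PP^N$ and $\Hilb$ for the Hilbert scheme of $\PP^N$.

If two smooth subvarieties $Y_1,Y_2\subset\PP^N$ of dimension $d$ meet, as schemes, in a smooth divisor $D$ of each, we denote their union by $V=Y_1\cup_DY_2$. Its embedding dimension along $D$ is $d+1$. So near a point of $D$ it lies in a smooth affine variety $U$ with \'etale coordinates $u,v,w_1,\dots,w_{d-1}$, in which
\begin{equation}\label{local}
V=\{uv=0\},\qquad Y_1=\{u=0\},\qquad Y_2=\{v=0\}.
\end{equation}
In particular $V$ has simple normal crossings. Our first theorem produces such a union together with its smoothing.

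\begin{theorem}\label{construction}
Let $Y\subset\PP^N$ be a smooth projective variety of dimension $d$, embedded by a complete linear series $|H|$, with $N\geq2d+1$. Let $L$ be a line bundle with $H\otimes L$ base point free, and let $D\in|L^{-1}|$ and $B\in|L^{-2}|$ be smooth nonempty divisors. Then there are an automorphism $g$ of $\PP^N$ and a flat family $V_t\subset\PP^N$, over a neighbourhood of $0\in\mathbb A^1$, such that:
\begin{itemize}
\item[(1)] $g$ and the identity lie in an irreducible family of automorphisms that fix $D$ pointwise;
\item[(2)] $V_0=Y\cup_Dg(Y)$, and $V_t$ is smooth for $t\neq0$;
\item[(3)] each $V_t$ has a finite map $\pi$ to $Y$ with $\pi_*\OO_{V_t}=\OO_Y\oplus L$ and $\omega_{V_t}=\pi^*(\omega_Y\otimes L^{-1})$.
\end{itemize}
\end{theorem}

\begin{proof}
\step{Step 1. The pencil.}
Let $s$ and $b$ be equations of $D$ and $B$. Let $\pi\colon E\to Y$ be the total space of $L^{-1}$, with tautological section $z\in H^0(E,\pi^*L^{-1})$. Put
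\[
W_t=\{z(z-s)=tb\}\subset E,\qquad t\in\mathbb A^1 .
\]
The equation is monic in $z$. Hence the total space of the pencil is finite and flat over $Y\times\mathbb A^1$, so projective and flat over $\mathbb A^1$, and $\pi_*\OO_{W_t}=\OO_Y\oplus L$. Since $\omega_E=\pi^*(\omega_Y\otimes L)$, adjunction gives $\omega_{W_t}=\pi^*(\omega_Y\otimes L^{-1})$.

The fibre $W_0$ is the union of the sections $\{z=0\}$ and $\{z=s\}$, whose scheme-theoretic intersection is $D$. In general $W_t$ is the double cover $(2z-s)^2=s^2+4tb$. Its branch divisor moves in a pencil containing the smooth divisor $B$, so $W_t$ is smooth for all but finitely many $t$.

\step{Step 2. The projection.}
Let $a_1,\dots,a_r$ be a basis of $H^0(H\otimes L)$. As $|H|$ is complete, we can choose coordinates $x=(x_0,\dots,x_N)$ on $\PP^N$ with $x_j|_Y=sa_j$ for $1\le j\le r$. Let $[x:y]$ be coordinates on $\PP^{N+r}$, and consider
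\[
[x_0:\dots:x_N:za_1:\dots:za_r]\colon E\longrightarrow\PP^{N+r}.
\]
This is a locally closed embedding. Indeed, $\{x\neq0\}$ is the total space of $\OO_{\PP^N}(1)^{\oplus r}$, and the map is the homomorphism $(a_j)\colon L^{-1}\to H^{\oplus r}$ over $Y$. It is the inclusion of a subbundle because the $a_j$ have no common zero.

For an $(N+1)\times r$ matrix $A$, let $p_A[x:y]=[x+Ay]\in\PP^N$. The centres of these projections are the linear spaces of codimension $N+1$ disjoint from $\{y=0\}$, so they form a dense open subset of the Grassmannian. The secant lines of $W_0$ sweep out a set of dimension at most $2d+1$. Its embedded tangent spaces sweep out a set of dimension at most $2d$, since they have dimension $d$ off $D$ and $d+1$ along $D$. As $N+1>2d+1$, for general $A$ the centre avoids both sets, and $p_A$ embeds $W_0$.

In a proper family, avoiding the centre and being embedded by $p_A$ are open conditions on the fibre. So the $V_t=p_A(W_t)\cong W_t$ form a flat family near $t=0$. We discard the finitely many singular fibres with $t\neq0$.

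\step{Step 3. The two components.}
On $\{z=0\}$ the map $p_A$ is the given embedding of $Y$. On $\{z=s\}$ it is the given embedding followed by the linear map
\[
g_A(x)=x+A\,(x_1,\dots,x_r)^{\mathsf T}.
\]
This map is the identity on $\{x_1=\dots=x_r=0\}$, which contains $D$. It is invertible for $A$ in an open set of matrices containing $0$, and $g_0$ is the identity. So $g=g_A$, with $A$ general, has the required properties.
\end{proof}

We turn to the Hilbert scheme near an arbitrary union $V=Y_1\cup_DY_2$. The next two lemmas compare deformations of $V$ with deformations of the triple $(Y_1,D,Y_2)$.

\begin{lemma}\label{unions}
Let $\mathcal Y_1\supset\mathcal D\subset\mathcal Y_2$ be flat families of subschemes of $\PP^N$ over a noetherian scheme $S$, with fibres $Y_1,D,Y_2$ at a point $o$. Over a neighbourhood of $o$ we have $\mathcal Y_1\cap\mathcal Y_2=\mathcal D$, and $\mathcal Y_1\cup\mathcal Y_2$ is flat with fibres $\mathcal Y_{1,\sigma}\cup_{\mathcal D_\sigma}\mathcal Y_{2,\sigma}$.
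\end{lemma}

\begin{proof}
Near $o$ the three families are smooth. As $\mathcal D$ is flat, the ideal of $\mathcal D$ in $\mathcal Y_1\cap\mathcal Y_2$ restricts over $o$ to the ideal of $D$ in $Y_1\cap Y_2$, which is zero. By Nakayama's lemma and properness it vanishes over a neighbourhood of $o$. The resulting exact sequence
\begin{equation}\label{MV}
0\to\OO_{\mathcal Y_1\cup\mathcal Y_2}\to\OO_{\mathcal Y_1}\oplus\OO_{\mathcal Y_2}\to\OO_{\mathcal D}\to0
\end{equation}
shows that the union is flat and commutes with base change.
\end{proof}

For a flat family $\mathcal V\to S$ of relative dimension $d$, let $\Sigma(\mathcal V)\subset\mathcal V$ be defined by the $d$-th Fitting ideal of $\Omega_{\mathcal V/S}$. Its formation commutes with base change. For a family of hypersurfaces it is cut out by the partial derivatives of the equation along the fibres. Thus $\Sigma(V)=D$.

\begin{lemma}\label{trivial}
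Let $V_R\subset\PP^N_R$ be a deformation of $V$ over a local Artin $\mathbf k$-algebra $(R,\mathfrak m)$. The following are equivalent:
\begin{itemize}
\item[(1)] $V_R$ is locally trivial;
\item[(2)] $\Sigma(V_R)$ is flat over $R$;
\item[(3)] $V_R=Y_{1,R}\cup Y_{2,R}$ for an embedded deformation $Y_{1,R}\supset D_R\subset Y_{2,R}$ of $(Y_1,D,Y_2)$.
\end{itemize}
The triple in (3) is determined by $V_R$.
\end{lemma}

\begin{proof}
Clearly (1) implies (2). For the converse we work in a chart \eqref{local}, since $V$ is smooth off $D$, and use induction on the length of $R$. Choose $0\neq\epsilon\in\mathfrak m$ with $\epsilon\mathfrak m=0$. By induction we may assume that $V_R$ is trivial modulo $\epsilon$. As $U$ is smooth, the embedding in $U$ lifts to $R$, and so
\[
V_R\cong\{uv=\epsilon f\}\subset U\times\Spec R\quad\text{for some } f\in\OO(U).
\]
On $\Sigma=\Sigma(V_R)$ we have $u=\epsilon f_v$ and $v=\epsilon f_u$, hence $\epsilon f=uv=0$. Flatness gives $\epsilon\OO_\Sigma\cong\OO_D$, so $f|_D=0$ and $f=\alpha u+\beta v$. The equation becomes $(u-\epsilon\beta)(v-\epsilon\alpha)=0$. This is the transform of $uv=0$ by the automorphism $1-\epsilon(\beta\partial_u+\alpha\partial_v)$, which proves (1).

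Assume (1). Let $Y_{i,R}$ be the schematic closure of the open part of $V_R$ supported on $Y_i\setminus D$, and let $D_R=Y_{1,R}\cap Y_{2,R}$. In any local trivialization these are $Y_i\times\Spec R$ and $D\times\Spec R$, so (3) holds. No other triple is possible, because a deformation of $Y_i$ has no embedded points and $D_R$ is the intersection by Lemma \ref{unions}.

Assume (3), and restrict to an affine open set. Choose a trivialization $D\times\Spec R\cong D_R$. Together with the inclusion of $Y_i$, it maps the closed subscheme $Y_i\cup(D\times\Spec R)$ of $Y_i\times\Spec R$ to $Y_{i,R}$. Since $Y_{i,R}$ is smooth over $R$, this map extends to $Y_i\times\Spec R$, and the extension is an isomorphism by flatness. By \eqref{MV}, the two trivializations glue to one of $V_R$.
\end{proof}

\begin{definition}\label{KS}
A \emph{one-parameter deformation} of $V$ is a flat family $\mathcal V\subset\PP^N\times T$ over a smooth irreducible curve, with fibre $V$ at a point $0$. Its Kodaira--Spencer map sends a local vector field $\partial_t$ on $T$ to the section $F\mapsto\partial_tF$ of the normal sheaf of $\mathcal V$. The map \emph{takes locally trivial values} if these sections lie in the equisingular normal sheaf of the family, that is, in the image of $T_{\PP^N}|_{\mathcal V}$.
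\end{definition}

We recall the standard facts that we need. Let $T_V$ be the sheaf of derivations of $\OO_V$ and let $\NN'_V=T_{\PP^N}|_V/T_V$. There is an exact sequence
\begin{equation}\label{T1}
0\to\NN'_V\to\NN_V\to T^1_V\to0,\qquad T^1_V\cong\NN_{D/Y_1}\otimes\NN_{D/Y_2}
\end{equation}
(\cite[Proposition 1.1.9]{Ser}, \cite[Proposition 2.3]{F83}). As $V$ is a local complete intersection, $H^0(\NN_V)$ and $H^1(\NN_V)$ are tangent and obstruction spaces for its embedded deformations. The groups $H^0(\NN'_V)$ and $H^1(\NN'_V)$ play the same roles for the locally trivial ones (\cite[Proposition 3.2.6, Theorem 3.4.8, Corollary 3.4.9]{Ser}).

\begin{theorem}\label{hilbert}
Let $V=Y_1\cup_DY_2\subset\PP^N$ satisfy
\begin{equation}\label{hyp}
H^1(\NN_{Y_1})=H^1(\NN_{Y_2}(-D))=H^1(\NN_{D/Y_1})=H^1(T^1_V)=0.
\end{equation}
Then $\Hilb$ is smooth at $[V]$, and the locally trivial deformations of $V$ in $\PP^N$ are unobstructed. Moreover, there is a smooth irreducible locally closed subvariety $Z\subset\Hilb$ through $[V]$ such that:
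\begin{itemize}
\item[(1)] $T_{[V]}Z=H^0(\NN'_V)$, and $Z$ has codimension $h^0(T^1_V)$;
\item[(2)] each member of $Z$ is $Y_1'\cup_{D'}Y_2'$ for a deformation $(Y_1',D',Y_2')$ of $(Y_1,D,Y_2)$ in $\PP^N$ over an irreducible base;
\item[(3)] a one-parameter deformation of $V$ whose Kodaira--Spencer map takes locally trivial values has its general fibre in $Z$.
\end{itemize}
\end{theorem}

\begin{proof}
\step{Step 1. The equisingular normal sheaf.}
The ideal of $Y_1$ in $V$ is $\OO_{Y_2}(-D)$, so there is an exact sequence
\[
0\to T_{\PP^N}|_{Y_2}(-D)\to T_{\PP^N}|_V\to T_{\PP^N}|_{Y_1}\to0 .
\]
In the chart \eqref{local}, the subsheaf $T_V$ of the middle term is generated by $u\partial_u$, $v\partial_v$ and the $\partial_{w_j}$. Its image on $Y_1$ is generated by $v\partial_v$ and the $\partial_{w_j}$, so it is $T_{Y_1}(-\log D)$. The kernel of this restriction is generated by $u\partial_u$ and the $u\partial_{w_j}$, so it is $T_{Y_2}(-D)$. Passing to quotients, and using $T_{Y_1}/T_{Y_1}(-\log D)=\NN_{D/Y_1}$, we get exact sequences
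\[
0\to\NN_{Y_2}(-D)\to\NN'_V\to Q\to0,\qquad 0\to\NN_{D/Y_1}\to Q\to\NN_{Y_1}\to0,
\]
where $Q=T_{\PP^N}|_{Y_1}/T_{Y_1}(-\log D)$. By \eqref{hyp}, $H^1(\NN'_V)=0$. Then \eqref{T1} shows that $H^1(\NN_V)=0$ and that $H^0(\NN'_V)$ has codimension $h^0(T^1_V)$ in $H^0(\NN_V)$. This proves the two unobstructedness statements.

\step{Step 2. The locus $Z$.}
Let $\Sigma$ be the singular scheme of the universal family near $[V]$. By the flattening stratification \cite[Lecture 8]{Mum}, there is a locally closed subscheme $Z$ through which a morphism factors exactly when the pull-back of $\Sigma$ is flat with the Hilbert polynomial of $D$. By Lemma \ref{trivial}, the Artin points of $Z$ at $[V]$ are the locally trivial deformations of $V$. So, by Step 1, $Z$ is smooth at $[V]$ and satisfies (1) there.

Let $S$ be the scheme of triples $Y_1'\supset D'\subset Y_2'$, a closed subscheme of $\Hilb^3$, and let $o=(Y_1,D,Y_2)$. By Lemma \ref{unions}, taking unions defines a morphism $\mu$ from a neighbourhood of $o$ to $\Hilb$. By Lemma \ref{trivial}, $\mu$ maps the Artin points of $S$ at $o$ bijectively onto those of $Z$ at $[V]$. In particular, the locally closed subscheme $\mu^{-1}(Z)$ contains every infinitesimal neighbourhood of $o$, hence an open one. The bijection also shows that $\mu\colon S\to Z$ induces an isomorphism of completed local rings at $o$, so it is \'etale there. Replace $S$ by a smooth irreducible neighbourhood of $o$ on which $\mu$ is \'etale, and replace $Z$ by its open subset $\mu(S)$. This gives (1) and (2).

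\step{Step 3. One-parameter deformations.}
Let $\mathcal V\to T$ be as in (3), and let $t$ be a local parameter at $0$. Locally on $\mathcal V$, the Kodaira--Spencer image of $\partial_t$ comes from a section $\eta$ of $T_{\PP^N}|_{\mathcal V}$. Then $\xi=\partial_t-\eta$ is a derivation of $\OO_{\mathcal V}$ with $\xi(t)=1$. Taylor's formula
\[
f\longmapsto\sum_{n\geq0}\frac{t^n}{n!}\,(\xi^nf)|_V
\]
defines a ring homomorphism $\OO_{\mathcal V}\to\OO_V[[t]]$ that sends $t$ to $t$ and is the identity modulo $t$. By flatness it is an isomorphism modulo every power of $t$. So every infinitesimal neighbourhood of $0$ in $T$ maps to $Z$, and therefore an open neighbourhood does.
\end{proof}

\section{Projective smoothing of unions of Fano varieties}\label{fanosection}

As in \cite{BGM}, a projective semi-log-canonical Gorenstein variety $X$ is called \emph{Fano} if $\omega_X^{-1}$ is ample, and \emph{stable} if $\omega_X$ is ample. It is \emph{Calabi--Yau} if $\omega_X$ is trivial and $H^i(\OO_X)=0$ for $0<i<\dim X$.

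For $M$ ample on $Y$, the Kodaira--Akizuki--Nakano theorem says that $H^q(\Omega^p_Y\otimes M^{-1})=0$ for $p+q<d$. Bott vanishing is the condition that $H^q(\Omega^p_Y\otimes M)=0$ for all $q>0$, all $p$ and all ample $M$. Since $Y$ is Fano, Kodaira vanishing gives
\begin{equation}\label{Kodaira}
H^i(F)=0\quad(F\text{ a nef line bundle},\ i>0),\qquad H^i(L)=0\quad(i<d).
\end{equation}
From $0\to L^{1-k}\to L^{-k}\to L^{-k}|_D\to0$ we deduce
\begin{equation}\label{onD}
H^1(L^{-k}|_D)=0\qquad(k=0,1,2).
\end{equation}
We also use $H^1(\NN_Y)=H^1(\NN_Y\otimes L)=0$, which is Lemma \ref{vanishing} below.

\begin{proof}[Proof of Theorem \ref{Fano}]
\step{Step 1. The component $\mathcal F_{D,Y}$.}
Consider a deformation of $Y$ containing the constant deformation of $D$. It lifts locally across a small extension of Artin rings: lift its regular sequence of equations inside the ideal of $D$. Two such local lifts differ by a section of $\NN_Y$ that vanishes on $D$. The obstruction to a global lift thus lies in $H^1(\NN_Y\otimes L)=0$. Hence $\mathcal F_D$ is smooth at $[Y]$, which lies on a single component $\mathcal F_{D,Y}$.

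\step{Step 2. One union.}
Take $g$ and $V_t$ from Theorem \ref{construction}. By part (1) of that theorem, $g(Y)$ belongs to $\mathcal F_{D,Y}$. As $g$ fixes $D$, we have $\NN_{g(Y)}(-D)\cong\NN_Y\otimes L$ and $T^1_{V_0}\cong L^{-2}|_D$. So $V_0$ satisfies \eqref{hyp}, by Lemma \ref{vanishing} and \eqref{onD}. By Theorem \ref{hilbert}, $[V_0]$ has a smooth irreducible open neighbourhood $\mathcal U$ in $\Hilb$. It contains the general $V_t$, so its general member is smooth, and every member of $\mathcal U$ is smoothable in $\PP^N$.

By Theorem \ref{construction}(3) and \eqref{Kodaira}, we have $h^0(\OO_{V_0})=1$ and $H^i(\OO_{V_0})=0$ for $0<i<d$. Also, $\omega_{V_0}$ is an anti-ample, trivial or ample line bundle in cases (i), (ii), (iii) respectively. These conditions are open; in case (ii), a nowhere vanishing section of $\omega_{V_0}$ extends because $H^1(\omega_{V_0})=H^1(\OO_{V_0})=0$. After shrinking $\mathcal U$, they hold for all its members.

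\step{Step 3. The general union.}
Apply Lemma \ref{unions} over $\mathcal F_{D,Y}$ at the point $[g(Y)]$, with $\mathcal Y_1$ and $\mathcal D$ constant. For general $Y_2$ it gives $Y\cap Y_2=D$, and shows that $V=Y\cup_DY_2$ belongs to $\mathcal U$. This proves (1) and (2).

By semicontinuity, $H^1(\NN_{Y_2}(-D))=0$. Line bundles on $D$ are rigid because $H^1(\OO_D)=0$, so $T^1_V\cong L^{-2}|_D$. Thus $V$ satisfies \eqref{hyp}, and Theorem \ref{hilbert} gives (3) and (4). The description of the singularities is \eqref{local}, with $u,v=x_1\pm\sqrt{-1}\,x_2$.
\end{proof}

It remains to prove the lemma. It is the only place where the conditions on Hodge numbers and Bott vanishing enter.

\begin{lemma}\label{vanishing}
Under the hypotheses of Theorem \ref{Fano}, $H^1(\NN_Y\otimes F)=0$ for $F=\OO_Y$ and for $F=L$.
\end{lemma}

\begin{proof}
The Euler and normal sequences give exact sequences
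\[
0\to\mathcal E\to H^{\oplus(N+1)}\to\NN_Y\to0,\qquad 0\to\Omega_Y\to\mathcal E^\vee\to\OO_Y\to0 .
\]
The class of the second is a nonzero multiple of $c_1(H)\neq0$. Since $H\otimes F$ is base point free, $H^1(H\otimes F)=0$ by \eqref{Kodaira}. So it suffices to show that $H^2(\mathcal E\otimes F)$ vanishes. Its Serre dual is $H^{d-2}(\mathcal E^\vee\otimes G)$, where $G=\omega_Y\otimes F^{-1}$. As $H^{d-2}(G)=H^2(F)^\vee=0$, this group is the cokernel of the connecting map
\[
\delta\colon H^{d-3}(G)\longrightarrow H^{d-2}(\Omega_Y\otimes G).
\]
If $F=\OO_Y$, or in case (i), then $G^{-1}$ is ample and the target is zero by Kodaira--Akizuki--Nakano. Now let $F=L$. In case (iii), $G$ is ample and the target is zero by Bott vanishing. In case (ii), $G=\OO_Y$. The target is then zero by hypothesis if $d\geq4$, and if $d=3$ it is a line, spanned by $\delta(1)\neq0$.
\end{proof}

\begin{remark}\label{reading}
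The hypothesis of Theorem \ref{Fano}(4) cannot be imposed at the central point alone. Pull back a smoothing of $V$ along a double cover of the base ramified at $0$. The new family has Kodaira--Spencer class $0$ at that point, which is locally trivial, and yet its general fibre is smooth. The argument in \cite{BGM} identifies the locally trivial locus with the locus of unions by comparing dimensions, and that identification is what (4) asserts. Since $Z$ is smooth, every locally trivial first order deformation of $V$ is tangent to \emph{some} curve of such unions.
\end{remark}

\begin{remark}
Theorem \ref{construction} does not use hypothesis (c). For instance, let $Y$ be any anticanonically embedded Fano threefold with $h^0(-K_Y)\geq8$, of arbitrary Picard rank, and let $D\in|-K_Y|$ be smooth. Then some union $Y\cup_Dg(Y)$ is smoothable to Calabi--Yau threefolds in the same projective space.
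\end{remark}

\end{document}
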